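# A short proof of global strong solvability for a two-dimensional nonisothermal Cahn–Hilliard–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleuteri, Rocca and Schimperna proved that their model of nonisothermal two-phase flow has global strong solutions on the two-dimensional torus when the heat conductivity is $1+\theta^q$ with $q\ge2$. Their proof uses a sharp logarithmic embedding and a logarithmic Gronwall argument. We show that neither is needed. One application of Duhamel's formula reduces the main estimate to an inequality $X\le CX^{1-\delta}$. The proof includes a complete construction of approximate solutions. It works for every $q>1$, needs no semiconvexity of the potential, and gives polynomial bounds.

## 1. The theorem

Let $\Omega=\mathbb R^2/\mathbb Z^2$ and $Q=(0,T)\times\Omega$. The velocity $u$, pressure $p$, order parameter $\varphi$, chemical potential $\mu$ and temperature $\theta$ satisfy

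$$u_t+u\cdot\nabla u+\nabla p=\Delta u-\operatorname{div}(\nabla\varphi\otimes\nabla\varphi),\qquad \operatorname{div}u=0,\tag{1}$$

$$\varphi_t+u\cdot\nabla\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi)-\theta,\tag{2}$$

$$\theta_t+u\cdot\nabla\theta+\theta(\varphi_t+u\cdot\nabla\varphi)-\Delta K(\theta)=|\nabla u|^2+|\nabla\mu|^2.\tag{3}$$

Here $K(r)=\int_0^r\kappa(s)\,ds$ and $\kappa(r)=1+r^q$.

We write $\|v\|_s$ for the norm $\|(1-\Delta)^{s/2}v\|_{L^2}$ of $H^s=H^s(\Omega)$, and $\|v\|=\|v\|_0$. Other Lebesgue norms are written in full. We abbreviate $L^r(0,T;Y)$ to $L^r_tY$, and similarly for other spaces in time.

**Theorem.** *Let $q>1$. Let $F\in C^2(\mathbb R)$ be bounded below, with $|F''(r)|\le c_F(1+|r|^m)$ for some $c_F,m\ge0$. Suppose that*

$$u_0\in H^1,\quad \operatorname{div}u_0=0,\quad \varphi_0\in H^3,\quad \theta_0\in H^1,\quad \theta_0>0\ \text{a.e.},\quad \log\theta_0\in L^1.$$

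*Then for every $T>0$ there is a solution of (1)–(3) with $(u,\varphi,\theta)|_{t=0}=(u_0,\varphi_0,\theta_0)$, with $\theta>0$ a.e. in $Q$, and with*

$$\begin{aligned}
u&\in H^1_tL^2\cap L^\infty_tH^1\cap L^2_tH^2,\\
\varphi&\in W^{1,\infty}_tH^{-1}\cap H^1_tH^1\cap L^2_tH^3,\\
\mu&\in H^1_tH^{-1}\cap L^\infty_tH^1\cap L^2_tH^3,\\
\theta&\in H^1_tH^{-1}\cap L^\infty_tL^{q+2}\cap L^2_tH^1,\qquad K(\theta)\in L^2_tH^1 .
\end{aligned}\tag{4}$$

*Equations (1) and (2) hold in distributions and a.e. in $Q$. Equation (3) holds in $H^{-1}$ for a.e. $t$. All the norms in (4) are at most $c(1+T+M)^c$, where $M=\|u_0\|_1+\|\varphi_0\|_3+\|\theta_0\|_1$ and $c$ depends only on $q$ and $F$.*

### Previous results

Eleuteri, Rocca and Schimperna introduced the model in [1], where they constructed weak solutions in three dimensions. The main theorem of their paper [2] is the existence statement above under the stronger hypotheses

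$$q\ge2,\qquad \inf F''>-\infty,\qquad \liminf_{|r|\to\infty}F(r)/|r|>0,\qquad \operatorname{ess\,inf}\theta_0>0.$$

They remark that the last one can be relaxed to $\log\theta_0\in L^1$.

Eleuteri, Gatti and Schimperna [3] proved further regularity, uniqueness and the existence of a global attractor. They assume $q\ge2$, $F\in C^3$ and smoother data, and refer to [2] for the approximation scheme. See [4] for related results on a nonisothermal Cahn–Hilliard equation. I know of no earlier proof of the full theorem of [2] that is simpler than the original one.

### What is new

The difficulty is the heat source $|\nabla\mu|^2$. In [2], the time-differentiated Cahn–Hilliard system is combined with two tests of (3), by $\varphi_t$ and by $K(\theta)$. The source is then controlled by a logarithmic embedding, proved from the sharp growth of Sobolev constants by Yudovich's optimization. Convex duality and a logarithmic Gronwall argument give a double exponential bound.

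The present proof is simpler in three ways.

1. **The main estimate needs no borderline argument.** Let $X=1+\||\nabla\mu|^2-\theta\Delta\mu\|_{L^2_tH^{-1}}$. Two separate energy estimates bound $\theta$ in $L^\infty_tL^2$ by $CX^{1/(q+1)}$ and $\mu$ in $L^2_tH^3$ by $CX$. The new observation is that, by Duhamel's formula, $\mu$ obeys the same bound as $\theta$ after an arbitrarily small loss of derivatives. Ordinary interpolation then gives $X\le CX^{1-\delta}$. None of the uniform estimates uses Gronwall's lemma.
2. **One bounded test function** controls $\nabla u$, $\nabla\mu$ and $\nabla\theta$ in $L^2(Q)$ at once.
3. **The approximation uses only an ODE and a linear parabolic equation.** One fixed point gives approximate solutions on all of $[0,T]$, and every estimate applies to them as written. The viscous regularization, Moser iteration, continuation and regularity bootstrap of [2] are not needed.

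The range $1<q<2$, the removal of the lower bound on $F''$, and the polynomial bounds require no extra work.

The energy and entropy balances, the preliminary bounds for $\varphi$ and $u$, and the test by $K(\theta)$ come from [2] and are reproved here. Concave renormalizations of the temperature equation, and Galerkin schemes that leave this equation undiscretized, are familiar from the theory of heat-conducting fluids [5].

## 2. Standard facts

We write $A\lesssim B$ if $A\le c(1+T+M)^cB$ with $c$ depending only on $q$ and $F$. Adding a constant to $F$, we assume $F\ge0$.

We use the embeddings $H^s\subset L^{2/(1-s)}$ for $0\le s<1$, $H^1\subset L^r$ for $r<\infty$, and $L^1\subset H^{-2}$. We also use interpolation and Agmon's inequality:

$$\|v\|_{(1-\alpha)r+\alpha s}\le\|v\|_r^{1-\alpha}\|v\|_s^\alpha\quad(0\le\alpha\le1),\qquad \|v\|_{L^\infty}^2\lesssim\|v\|\,\|v\|_2 .$$

Hölder's inequality with exponents $2$, $2/(1-\delta)$, $2/\delta$ gives

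$$\|v_1v_2\|_{-1}\le c_\delta\|v_1\|\,\|v_2\|_\delta\qquad(0<\delta<1).\tag{5}$$

Let $W=L^2_tH^1\cap H^1_tH^{-1}$, which embeds in $C([0,T];L^2)$. Besides Schauder's fixed point theorem, we need three textbook results.

* **Aubin–Lions lemma** [6, Corollary 4]. For $s\ge0$, bounded subsets of $L^2_tH^{s+1}\cap H^1_tH^{-1}$ are relatively compact in $L^2_tH^s$.
* **Lions' theorem** [7, Theorem 10.9]. Let $k,b,d,f\in L^\infty(Q)$ with $k\ge1$, and let $v_0\in L^2$. Then $v_t-\operatorname{div}(k\nabla v)+b\cdot\nabla v+dv=f$, $v(0)=v_0$, has a unique solution in $W$. Its norm is bounded in terms of $T$, $\|v_0\|$ and the sup norms of $k,b,d,f$.
* **Chain rule.** If $v\in W$ and $G'$ is Lipschitz, then $\int_\Omega G(v)$ is absolutely continuous in time, with derivative $\langle v_t,G'(v)\rangle$. This follows by mollifying in time.

## 3. Approximate solutions

Fix $n\ge1$. Let $P=P_n$ be the orthogonal projection onto the space $S_n$ of real trigonometric polynomials, scalar or vector valued, with frequencies $|k|\le n$. Let $\Pi$ be the orthogonal projection onto divergence-free fields. Both commute with derivatives and are contractions on every $H^s$. Consider the system

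$$u_t-\Delta u=P\Pi(w\nabla\varphi-u\cdot\nabla u),\qquad \varphi_t+P(u\cdot\nabla\varphi)=\Delta\mu,\tag{6}$$

$$w=-\Delta\varphi+PF'(\varphi),\qquad \mu=w-P\theta,\tag{7}$$

$$\theta_t+u\cdot\nabla\theta-\operatorname{div}(\kappa(\theta)\nabla\theta)+\theta\Delta\mu=|\nabla u|^2+|\nabla\mu|^2,\tag{8}$$

with $u(0)=Pu_0$, $\varphi(0)=P\varphi_0$ and $\theta(0)=\min\{\theta_0,n\}+1/n$. Set

$$e(t)=\int_\Omega\Big(\tfrac12|u|^2+\tfrac12|\nabla\varphi|^2+F(\varphi)\Big),\qquad E=e(0)+\int_\Omega\theta(0).$$

**Lemma.** *Problem (6)–(8) has a solution with $u,\varphi,\mu\in H^1_tS_n$, $\operatorname{div}u=0$ and $\theta\in W$. The temperature lies between two positive constants depending on $n$, and*

$$e(t)+\int_\Omega\theta(t)=E\qquad(0\le t\le T).\tag{9}$$

*Proof.* **The ODE.** Given $0\le\sigma\in L^2(Q)$, put

$$z(t)=\frac{E+1}{\max\{E+1,\int_\Omega\sigma(t)\}}\,P\sigma(t).$$

The Fourier coefficients of $z$ are bounded by $E+1$. Solve (6) with $w$ as in (7) and $\mu=w-z$. This is an ODE with a $C^1$ vector field and a bounded measurable additive forcing. It preserves $\int_\Omega\varphi$ and the constraint $\operatorname{div}u=0$. Testing its two equations by $u$ and $w$ gives

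$$e'+\|\nabla u\|^2+\|\nabla\mu\|^2=\int_\Omega z\Delta\mu\le\|\nabla\mu\|^2+\tfrac14\|\nabla z\|^2.\tag{10}$$

So the solution exists on $[0,T]$ and is bounded independently of $\sigma$. Since $S_n$ is finite dimensional, there is a constant $B$, independent of $\sigma$, such that $|u|$, $|\Delta\mu|$ and $|\nabla u|^2+|\nabla\mu|^2$ are at most $B$ on $Q$.

**The linear equation.** Now take $\sigma$ in the closed convex set

$$\mathcal C=\{\sigma\in L^2(Q):0\le\sigma\le(n+2)\exp(BT)\}.$$

Let $\theta=\mathcal S(\sigma)\in W$ solve (8) with $\kappa(\sigma)$ in place of $\kappa(\theta)$. The functions

$$y_-(t)=n^{-1}\exp(-Bt),\qquad y_+(t)=(n+2)\exp(Bt)-1$$

are a subsolution and a supersolution. Testing by $v=(\theta-y_+)^+$ or $v=(y_--\theta)^+$ gives $\frac{d}{dt}\|v\|^2\le2B\|v\|^2$ with $v(0)=0$. Hence $y_-\le\theta\le y_+$, and $\mathcal S$ maps $\mathcal C$ into itself. Its image is bounded in $W$, so it is relatively compact in $L^2(Q)$.

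**The fixed point.** Suppose $\sigma_j\to\sigma$ in $\mathcal C$. Then $z_j\to z$ in $L^2_tS_n$ by dominated convergence. By continuous dependence for ODEs, $(u_j,\varphi_j,\mu_j)\to(u,\varphi,\mu)$ in $L^2_tS_n$. The coefficients and the source of the linear equation therefore converge in $L^2(Q)$. Thus every weak limit point of $\mathcal S(\sigma_j)$ in $W$ solves the linear problem for $\sigma$. By uniqueness and compactness, $\mathcal S(\sigma_j)\to\mathcal S(\sigma)$ in $L^2(Q)$. Schauder's theorem now gives a fixed point $\theta=\sigma$.

The function $\int_\Omega\theta(t)$ is continuous and initially at most $E$. As long as it stays at most $E+1$, we have $z=P\theta$. On that time interval, adding the integral of (8) to the equality in (10) gives (9), so $\int_\Omega\theta\le E$. The value $E+1$ is therefore never reached, and (7) and (9) hold on $[0,T]$. Finally, $P\theta\in H^1_tS_n$, so $\mu\in H^1_tS_n$. ∎

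In Sections 4 and 5 we bound these solutions in the spaces (4), uniformly in $n$.

## 4. Basic estimates

**Energy.** We have $E\lesssim1$, and $\int_\Omega\varphi$ is constant. By (9), the growth of $F''$ and (7), at every time

$$\|u\|+\|\varphi\|_1+\|\theta\|_{L^1}+\|F'(\varphi)\|+\|F''(\varphi)\|_{L^4}+\|w\|_{-1}+\Big|\int_\Omega\mu\Big|\lesssim1.\tag{11}$$

**Dissipation.** Let $G\in C^2(0,\infty)$. Since $\theta$ takes values in a compact subset of $(0,\infty)$, we may test (8) by $G'(\theta)$. With $G'$ and $G''$ evaluated at $\theta$, this gives

$$\frac d{dt}\int_\Omega G(\theta)=\int_\Omega\Big(G'\,(|\nabla u|^2+|\nabla\mu|^2)-G''\kappa(\theta)|\nabla\theta|^2+(G'+\theta G'')\nabla\theta\cdot\nabla\mu\Big).\tag{12}$$

Choose $G(r)=\int_0^rh(s)\,ds$, where

$$h(r)=\exp\Big(-\int_0^r\frac{ds}{\kappa(s)}\Big).$$

Since $q>1$, we have $0<h(\infty)\le h\le1$, and in particular $0\le G(r)\le r$. The integrand in (12) becomes

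$$h(\theta)\Big(|\nabla u|^2+|\nabla\mu|^2+|\nabla\theta|^2+\Big(1-\frac\theta{\kappa(\theta)}\Big)\nabla\theta\cdot\nabla\mu\Big).$$

As $0\le\theta/\kappa(\theta)\le1$, it follows that

$$\frac{h(\infty)}2\int_Q\big(|\nabla u|^2+|\nabla\mu|^2+|\nabla\theta|^2\big)\le\int_\Omega G(\theta(T))\le E.$$

Together with (11) and $w=\mu+P\theta$, this yields

$$\|\theta\|_{L^2_tH^1}+\|\mu\|_{L^2_tH^1}+\|w\|_{L^2_tH^1}\lesssim1.\tag{13}$$

**Order parameter and velocity.** By Agmon's inequality and (11), $\|\nabla\varphi\|_{L^\infty}^2\lesssim\|\varphi\|_3$. Taking the gradient in the definition of $w$ gives

$$\|\varphi\|_3\lesssim1+\|w\|_1+\|F''(\varphi)\|\,\|\nabla\varphi\|_{L^\infty}\lesssim1+\|w\|_1+\|\varphi\|_3^{1/2}.$$

Hence $\|\varphi\|_3\lesssim1+\|w\|_1$.

Test the velocity equation by $-\Delta u$. The convection term vanishes, because with $\omega=\operatorname{curl}u$ we have $\int_\Omega(u\cdot\nabla u)\cdot\Delta u=-\int_\Omega\omega\,u\cdot\nabla\omega=0$. Thus

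$$\frac d{dt}\|\nabla u\|^2+\|\Delta u\|^2\le\|w\nabla\varphi\|^2\le\|w\|_{-1}\|w\|_1\|\nabla\varphi\|^2_{L^\infty}\lesssim1+\|w\|_1^2 .$$

By (13),

$$\|\varphi\|_{L^2_tH^3}+\|w\nabla\varphi\|_{L^2(Q)}+\|u\|_{L^\infty_tH^1}+\|u\|_{L^2_tH^2}\lesssim1.\tag{14}$$

The Sobolev embeddings and $\operatorname{div}u=0$ give

$$\begin{gathered}
\|u\cdot\nabla u\|+\big\||\nabla u|^2\big\|\lesssim\|u\|_{3/2}^2\le\|u\|_1\|u\|_2,\\
\|u\cdot\nabla\varphi\|_1\lesssim\|u\|_1\|\varphi\|_3,\qquad
\|u\cdot\nabla v\|_{-1}\le\|uv\|\lesssim\|u\|_1\|v\|_1 .
\end{gathered}$$

Taking $v=\varphi$ and $v=\theta$, and using (6) for $u_t$, we obtain

$$\|u_t\|_{L^2(Q)}+\big\||\nabla u|^2\big\|_{L^2(Q)}+\|u\cdot\nabla\varphi\|_{L^2_tH^1\cap L^\infty_tH^{-1}}+\|u\cdot\nabla\theta\|_{L^2_tH^{-1}}\lesssim1.\tag{15}$$

## 5. The main estimate

Put

$$g=|\nabla\mu|^2-\theta\Delta\mu,\qquad X=1+\|g\|_{L^2_tH^{-1}},\qquad a=\frac1{q+1},\qquad\delta=\frac14-\frac a2 .$$

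By the Lemma, $X$ is finite. Since $q>1$, we have $0<\delta<1/4$. We shall prove that $X\lesssim X^{1-\delta}$.

**Step 1: the temperature.** By (9), at each time $\theta\le2E$ on a set of measure at least $1/2$. On that set $K(\theta)\le K(2E)\lesssim1$, so Poincaré's inequality gives $\|K(\theta)\|_1\lesssim1+\|\nabla K(\theta)\|$. Equation (8) reads

$$\theta_t+u\cdot\nabla\theta-\Delta K(\theta)=|\nabla u|^2+g.$$

Testing it by $K(\theta)$ gives

$$\frac d{dt}\int_\Omega\Big(\frac{\theta^2}2+\frac{\theta^{q+2}}{(q+1)(q+2)}\Big)+\|\nabla K(\theta)\|^2\lesssim\big\||\nabla u|^2+g\big\|_{-1}\big(1+\|\nabla K(\theta)\|\big).$$

Apply Young's inequality and integrate, using (15) and $\|\theta(0)\|_1\le M+1$. Then bound $\theta_t$ from the equation. The result is

$$\|\theta\|_{L^\infty_tL^{q+2}}^{q+2}+\|K(\theta)\|_{L^2_tH^1}^2+\|\theta_t\|_{L^2_tH^{-1}}^2\lesssim X^2.\tag{16}$$

By Hölder's inequality, $\int_\Omega\theta^2\le(\int_\Omega\theta)^{1-a}(\int_\Omega\theta^{q+2})^a$. Therefore

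$$\|\theta\|_{L^\infty_tL^2}\lesssim X^a.\tag{17}$$

**Step 2: high norms of $\mu$.** Differentiating (7) in time and using (6), we find

$$\mu_t+\Delta^2\mu=f_1:=P\big[\Delta(u\cdot\nabla\varphi)+F''(\varphi)\varphi_t-\theta_t\big].$$

By (11) and (6),

$$\|F''(\varphi)\varphi_t\|_{-1}\lesssim\|F''(\varphi)\|_{L^4}\|\varphi_t\|\lesssim\|\mu\|_2+\|u\cdot\nabla\varphi\|.$$

Hence (15), (16) and interpolation with (13) give

$$\|f_1\|_{L^2_tH^{-1}}\lesssim X+\|\mu\|_{L^2_tH^2}\lesssim X+\|\mu\|_{L^2_tH^3}^{1/2}.$$

Testing the equation for $\mu$ by $-\Delta\mu$ gives

$$\frac d{dt}\|\nabla\mu\|^2+\|\nabla\Delta\mu\|^2\lesssim\|f_1\|_{-1}^2.$$

The mean of $\mu$ is bounded by (11), and $\|\mu(0)\|_1\lesssim1$ by (7). We integrate, absorb $\|\mu\|_{L^2_tH^3}^{1/2}$ by Young's inequality, and bound $\mu_t$ from the equation:

$$\|\mu\|_{L^\infty_tH^1}+\|\mu\|_{L^2_tH^3}+\|\mu_t\|_{L^2_tH^{-1}}\lesssim X.\tag{18}$$

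**Step 3: a low norm of $\mu$.** The undifferentiated equation for $\varphi$ is

$$\varphi_t+\Delta^2\varphi=f_2:=P\big[\Delta(F'(\varphi)-\theta)-u\cdot\nabla\varphi\big].$$

By (11), (17) and $L^1\subset H^{-2}$,

$$\|f_2\|_{-2}\lesssim\|F'(\varphi)\|+\|\theta\|+\|u\|\,\|\nabla\varphi\|\lesssim X^a .$$

For $\lambda\ge0$ and $t>0$ we have $(1+\lambda)^{2-\delta/2}\exp(-t\lambda^2)\lesssim1+t^{-1+\delta/4}$. By Fourier series, this means that

$$\|\exp(-t\Delta^2)v\|_{2-\delta}\lesssim(1+t^{-1+\delta/4})\|v\|_{-2}.$$

The factor on the right is integrable on $(0,T)$, so Duhamel's formula gives

$$\|\varphi(t)\|_{2-\delta}\lesssim\|\varphi_0\|_2+\int_0^t\big(1+(t-s)^{-1+\delta/4}\big)\|f_2(s)\|_{-2}\,ds\lesssim X^a .$$

By (7), (11) and (17),

$$\|\mu\|_{L^\infty_tH^{-\delta}}\lesssim X^a.\tag{19}$$

**Step 4: closing the estimate.** Apply (5) to both terms of $g$. Then interpolate $H^1$ and $H^{1+\delta}$ between $H^{-\delta}$ and $H^{2+2\delta}$. The two interpolation parameters, $\frac{1+\delta}{2+3\delta}$ and $\frac{1+2\delta}{2+3\delta}$, add up to $1$. Thus

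$$\|g\|_{-1}\lesssim\|\mu\|_1\|\mu\|_{1+\delta}+\|\theta\|\,\|\mu\|_{2+\delta}\le\big(\|\mu\|_{-\delta}+\|\theta\|\big)\|\mu\|_{2+2\delta}.$$

By (13) and (18),

$$\|\mu\|_{L^2_tH^{2+2\delta}}\le\|\mu\|_{L^2_tH^1}^{1/2-\delta}\|\mu\|_{L^2_tH^3}^{1/2+\delta}\lesssim X^{1/2+\delta}.$$

Combining these two bounds with (17) and (19), and recalling that $X\ge1$, we get

$$X\lesssim X^{a+1/2+\delta}=X^{1-\delta}.$$

Since $X$ is finite, $X\lesssim1$.

Finally, $\varphi_t=\Delta\mu-P(u\cdot\nabla\varphi)$ is bounded in $L^\infty_tH^{-1}\cap L^2_tH^1$ by (15) and (18). Together with (11), (13)–(16) and (18), this shows that every norm in (4) is $\lesssim1$, uniformly in $n$.

## 6. Passage to the limit

Restore the index $n$. Along a subsequence, $(u_n,\varphi_n,\mu_n,\theta_n)$ converges weakly-$*$ in the spaces (4) to a limit $(u,\varphi,\mu,\theta)$ satisfying the same bounds. By the Aubin–Lions lemma we may also assume that

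$$u_n\to u\ \text{ in }L^2_tH^1,\qquad(\varphi_n,\mu_n)\to(\varphi,\mu)\ \text{ in }L^2_tH^2,\qquad\theta_n\to\theta\ \text{ in }L^2(Q),$$

and that these sequences converge a.e. in $Q$. In particular, $w_n=\mu_n+P_n\theta_n\to w:=\mu+\theta$ in $L^2(Q)$.

**The equations.** Each of

$$u_n\cdot\nabla u_n,\quad w_n\nabla\varphi_n,\quad u_n\cdot\nabla\varphi_n,\quad u_n\theta_n,\quad\theta_n\Delta\mu_n,\quad|\nabla u_n|^2,\quad|\nabla\mu_n|^2$$

is a product of two sequences converging in $L^2(Q)$, so it converges in $L^1(Q)$. The sequences $F'(\varphi_n)$ and $K(\theta_n)$ converge a.e. and are bounded in $L^2(Q)$ and $L^2_tH^1$, respectively. They therefore converge weakly in these spaces to $F'(\varphi)$ and $K(\theta)$.

Test (6)–(8) by a fixed trigonometric polynomial with coefficients in $C_c^\infty(0,T)$. For large $n$ the projections $P_n$ drop out. In the limit we obtain (2), (3) and

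$$u_t-\Delta u=\Pi(w\nabla\varphi-u\cdot\nabla u),\qquad\operatorname{div}u=0,$$

in distributions. All terms of (2) lie in $L^2(Q)$, so (2) holds a.e. By (4), (5) and the product bounds preceding (15), all terms of (3) lie in $L^2_tH^{-1}$. So (3) holds in $H^{-1}$ for a.e. $t$.

**The pressure.** Since $w=-\Delta\varphi+F'(\varphi)$,

$$w\nabla\varphi=-\operatorname{div}(\nabla\varphi\otimes\nabla\varphi)+\nabla\big(\tfrac12|\nabla\varphi|^2+F(\varphi)\big).$$

Moreover, $\|\operatorname{div}(\nabla\varphi\otimes\nabla\varphi)\|\lesssim\|\varphi\|_2\|\nabla\varphi\|_{L^\infty}\lesssim\|\varphi\|_1\|\varphi\|_3$. Hence the field

$$u_t+u\cdot\nabla u-\Delta u+\operatorname{div}(\nabla\varphi\otimes\nabla\varphi)$$

lies in $L^2(Q)$ and is annihilated by $\Pi$. It therefore equals $-\nabla p$ for some $p\in L^2_tH^1$. This proves (1), in distributions and a.e.

**Initial values.** The sequences $u_n,\varphi_n,\theta_n$ converge weakly in $W\subset C([0,T];L^2)$, and their initial values converge in $L^2$ to $u_0,\varphi_0,\theta_0$. So the limit attains these data.

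**Positivity.** For $G=\log$, the mixed term in (12) vanishes and the other terms are nonnegative. Thus $\int_\Omega\log\theta_n$ is nondecreasing in time. Since $\theta_n(0)\ge\min\{\theta_0,1\}$,

$$\int_Q(\theta_n-\log\theta_n)\le T\big(E_n+\|\log\theta_0\|_{L^1}\big),$$

and the right side is bounded in $n$. The function $r-\log r$ is positive and tends to $+\infty$ as $r\downarrow0$. Fatou's lemma gives $\theta>0$ a.e. in $Q$. This completes the proof of the Theorem. ∎
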